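\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}[theorem]{Result}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Classification of circulant Butson matrices\\ of odd prime power order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We list all circulant Butson Hadamard matrices whose order is a power $p^n$ of an odd prime, with no
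restriction on the roots of unity that occur as entries. We do the same for order $2^n$ when the
entries are roots of unity of $2$-power order. In both cases the matrices are exactly those of Mow's
construction of perfect sequences, and we count them. This extends the classification for order
$p^2$ due to Leung, Schmidt and Zhao. The main tool is an inequality for Gauss valuations that
constrains the entries on each coset of a small subgroup, with a bound that does not depend on $n$.
\end{abstract}

\medskip
\noindent\textbf{Keywords:} circulant Butson matrices, perfect sequences, generalized bent functions,
Gauss valuations

\noindent\textbf{MSC 2020:} 05B20, 11R18, 94A55.

\section{Introduction}\label{sec:intro}

Let $\zeta_k=e^{2\pi i/k}$, and let $\mu_k$ denote the group generated by $\zeta_k$. A square matrix
$M$ of order $N$ over $\mu_h$ is called a \emph{Butson Hadamard matrix} if $MM^*=NI$. We study the
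circulant ones, using group rings. Let $\Z_N=\langle g\rangle$, and for
$X=\sum_xa_xg^x\in\C[\Z_N]$ put $X^{(-1)}=\sum_x\ov{a_x}g^{-x}$. A circulant matrix $(a_{x-y})$ over
$\mu_h$ is a Butson Hadamard matrix exactly when $D=\sum_xa_xg^x$ satisfies
\[
DD^{(-1)}=N,
\]
or equivalently $|\chi(D)|^2=N$ for all characters $\chi$; see \cite[Section~3]{DS}. The set of
these $D$ is denoted by $\BH(\Z_N,h)$. The sequences $(a_x)$ are also known as \emph{perfect
sequences} of roots of unity. For $h=N$ they correspond to the \emph{generalized bent functions}
$\Z_N\to\Z_N$ of \cite{KSW}.

For prime power orders the existence problem is solved, but complete lists have been available only
for the first two powers of a prime.

\begin{result}\label{res:known}
Let $p$ be a prime and let $n,h$ be positive integers.
\begin{itemize}
\item[(a)] \cite{GS,LCZ} If $p$ is odd and $p\mid h$, then $\BH(\Z_p,h)$ consists of the elements
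$\omega\sum_{y=0}^{p-1}\zeta_p^{\alpha y^2+\beta y}g^y$, where $\omega\in\mu_h$,
$\alpha,\beta\in\Z_p$ and $\alpha\ne0$.
\item[(b)] \cite{LSZ} If $p\mid h$, then $\BH(\Z_{p^2},h)$ consists of the elements
$\sum_{t,y=0}^{p-1}\omega_t\zeta_p^{\pi(t)y}g^{t+py}$, where $\omega_t\in\mu_h$ and $\pi$ permutes
$\Z_p$.
\item[(c)] \cite{DS} The set $\BH(\Z_{p^n},h)$ is nonempty if and only if
\begin{equation}\label{eq:exist}
p^{\lceil n/2\rceil}\mid h,\quad\text{and}\quad 4\mid h\ \text{ in case }p^n=2 .
\end{equation}
\end{itemize}
\end{result}

We extend (a) and (b) to every exponent. Define a set $E=E(p,n)$ of functions of $y\in\Z$ by
\[
E=\begin{cases}
\{1\}&\text{if $n$ is even},\\
\{\zeta_p^{\alpha y^2+\beta y}:\ \alpha,\beta\in\Z_p,\ \alpha\ne0\}&\text{if $n$ and $p$ are odd},\\
\{\zeta_4^{y^2},\ \zeta_4^{-y^2}\}&\text{if $n$ is odd and $p=2$}.
\end{cases}
\]

\begin{theorem}\label{thm:main}
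Let $p$ be a prime, let $n,h$ be positive integers satisfying \eqref{eq:exist}, and put
$m=\lfloor n/2\rfloor$. Suppose that $p$ is odd or that $h$ is a power of $2$. Then
$\BH(\Z_{p^n},h)$ consists of the elements
\begin{equation}\label{eq:family}
D=\sum_{t=0}^{p^m-1}\omega_t\,g^t\sum_{y=0}^{p^{n-m}-1}\eps_t(y)\,\zeta_{p^{n-m}}^{\pi(t)y}\,g^{p^my},
\end{equation}
where $\omega_t\in\mu_h$, $\eps_t\in E$, and $\pi$ is a permutation of $\{0,\dots,p^m-1\}$. Moreover,
\[
|\BH(\Z_{p^n},h)|=\begin{cases}
(p^m)!\;h^{p^m}&\text{if $n$ is even},\\
(p^m)!\;\bigl(p(p-1)h\bigr)^{p^m}&\text{if $n$ is odd}.
\end{cases}
\]
\end{theorem}

The family \eqref{eq:family} is not new. It is the prime power case of the unified construction of
Mow \cite{Mow}, which contains those of \cite{KSW} and \cite{Mil}. Mow conjectured that his
construction yields every perfect sequence of roots of unity. For general lengths this is reported
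to fail; see the account of Blake's computer searches in \cite{BKG}. Theorem~\ref{thm:main} proves
the conjecture for all odd prime power lengths. It also has the following consequences. The second
answers, for cyclic groups of odd prime power order, a question raised in
\cite[Section~3.3]{AEKO}.

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[(a)] For every prime power $q=p^n>2$, even or odd, the generalized bent functions
$\Z_q\to\Z_q$ are given by \eqref{eq:family} with $h=q$.
\item[(b)] Every eigenvalue of a circulant Butson Hadamard matrix of odd prime power order $q$ is
$\sqrt q$ times a root of unity.
\end{itemize}
\end{corollary}

\begin{remark}
For $p=2$ and $n\le2$ the conclusion of Theorem~\ref{thm:main} holds for all $h$ satisfying
\eqref{eq:exist}: this is immediate for $n=1$ and is Result~\ref{res:known}(b) for $n=2$. One case
of prime power order is not settled here, namely $p=2$, $n\ge3$ and $h$ divisible by an odd prime.
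\end{remark}

\paragraph{Outline of the proof.} We show that $D$ is a multiple of a character on each coset of the
subgroup of order $p^k$, by induction on $k\le m$.

\emph{(1) The local inequality} (Section~\ref{sec:local}). An equation $XX^{(-1)}=p^b$ forces a Gauss
valuation of the part of $X$ on any small coset, added to that of its conjugate, to be large. This
refines the local-ring theorem of \cite{LSZ}, which works in the residue field and so does not see
roots of unity of $p$-power order.

\emph{(2) The case $p\ge5$} (Section~\ref{sec:five}). If $X$ is not a multiple of a character on some
coset of order $p$, we twist $X$, project it to a smaller group, divide by a common factor and apply
the inequality again. This produces too many lines through one point. Counting lines through a point
is also central in \cite{LSZ}. Projecting and dividing goes back to Turyn \cite{Tur}, and it is used
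in the recent proof of the circulant Hadamard conjecture \cite{OAI}.

\emph{(3) The prime $3$} (Section~\ref{sec:three}). Here one more configuration survives on cosets of
order $3$. It is excluded on cosets of order $9$.

\emph{(4) The prime $2$} (Section~\ref{sec:two}). We obtain a sharper divisibility from the Fourier
transform and examine cosets of order up to $16$.

The induction is carried out in Section~\ref{sec:proof}. Apart from standard facts on cyclotomic
fields and valuations, the proof of Theorem~\ref{thm:main} relies only on
Result~\ref{res:known}(a). In particular, it uses neither Result~\ref{res:known}(b) nor field
descent.

\section{Preliminaries}\label{sec:prelim}

Let $\mu$ be the group of all complex roots of unity. Then $\mu=\mu_{p^\infty}\times\mu'$, where
$\mu_{p^\infty}$ consists of the roots of $p$-power order and $\mu'$ of those of order prime to $p$.
In Sections~\ref{sec:prelim}--\ref{sec:three}, $G=\langle g\rangle$ is cyclic of order $p^n$ for an
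arbitrary $n\ge1$, and $q=p^{n-1}$. For a polynomial $P$, we write $\ov P$ for the polynomial with
the complex conjugate coefficients.

\subsection{Columns and slices}

Let $X=\sum_xa_xg^x\in\C[G]$, with indices modulo $p^n$. For $t\in\Z$ and $1\le j\le n$, the
polynomial
\[
X_{t,j}(Z)=\sum_{y=0}^{p^j-1}a_{t+p^{n-j}y}\,Z^y
\]
records the coefficients of $X$ on a coset of the subgroup of order $p^j$. We call $X_{t,1}$ the
\emph{column} of $X$ at $t$.

An equation $XX^{(-1)}=c$ with $c\in\C$ is preserved when $X$ is multiplied by a root of unity or a
group element, when $a_x$ is replaced by $a_x\zeta_{p^n}^{ix}$ (a \emph{twist}), and when $X$ is
projected to a quotient group. Twisting and then projecting to $\Z_q=\langle g_1\rangle$ gives the
\emph{slices}
\begin{equation}\label{eq:slice}
X^{[i]}=\sum_{t=0}^{q-1}\zeta_{p^n}^{it}\,X_{t,1}(\zeta_p^i)\,g_1^t\qquad(i\in\Z),
\end{equation}
which therefore satisfy the same equation as $X$.

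\subsection{Cyclotomic fields}

Fix a valuation $\nu$ of $\Q(\mu)$ with $\nu(p)=1$, and let $\F$ be its residue field. We call
$\alpha$ a \emph{unit} if $\nu(\alpha)=0$, and we write $\alpha\equiv\beta\pmod\gamma$ if
$\nu(\alpha-\beta)\ge\nu(\gamma)$. The following facts are standard.
\begin{itemize}
\item[(V1)] We have $\nu(1-\theta)=1/\varphi(p^k)$ if $\theta$ has order $p^k>1$, and
$\nu(1-\theta)=0$ if $\theta\in\mu\setminus\mu_{p^\infty}$. So two roots of unity have the same
residue if and only if their quotient lies in $\mu_{p^\infty}$.
\item[(V2)] The nonzero elements of $\Q(\zeta_{p^k},\mu')$ have their values in
$\varphi(p^k)^{-1}\Z$.
\item[(V3)] The $p$-adic valuation has only one extension to $\Q(\mu_{p^\infty})$. Hence
$\nu(\ov\alpha)=\nu(\alpha)$ whenever $\alpha\in\omega\,\Q(\mu_{p^\infty})$ for some $\omega\in\mu$.
\end{itemize}
Put $K=\Q(\zeta_p,\mu')$. The cosets of $\mu_p\mu'$ in $\mu$ will be called \emph{classes}.

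\begin{lemma}\label{lem:classes}
Let $1\le r\le p$, let $\theta_1,\dots,\theta_r\in\mu_{p^\infty}$ lie in distinct classes, and let
$\alpha_1,\dots,\alpha_r\in K$ be units. Then
\[
\nu\Bigl(\sum_{i=1}^r\alpha_i\theta_i\Bigr)\le\frac{r-1}{p(p-1)} .
\]
\end{lemma}

\begin{proof}
Choose a power $M\ge p$ of $p$ and integers $e_i\ge0$ with $\theta_i=\zeta^{e_i}$, where
$\zeta=\zeta_{pM}$. The $e_i$ are distinct modulo $M$. So for each $i\ge2$ there is a power
$d_i\le M/p$ of $p$ such that the base $p$ digits of $e_1$ and $e_i$ at $d_i$ differ. By Lucas'
theorem, the polynomial
\[
F(e)=\prod_{i=2}^r\left(\binom e{d_i}-\binom{e_i}{d_i}\right)
\]
is prime to $p$ at $e_1$. It vanishes at $e_2,\dots,e_r$, so $\sum_i\alpha_iF(e_i)$ is a unit. As $F$
is integer valued of degree at most $L=(r-1)M/p<M$, it is an integer combination of the $\binom el$
with $l\le L$. Hence $\beta_l=\sum_i\alpha_i\binom{e_i}l\in K$ is a unit for some $l\le L$. Take the
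least such $l$, and consider
\[
\sum_i\alpha_i\theta_i=\sum_{k\ge0}\beta_k(\zeta-1)^k .
\]
The term $k=l$ has value $l/((p-1)M)<1/(p-1)$. Earlier terms have value at least $1/(p-1)$ by (V2),
and later terms also have larger value. So the sum has value $l/((p-1)M)\le(r-1)/(p(p-1))$.
\end{proof}

\subsection{Polynomial functions}

The \emph{degree} of a function $\gamma\colon\F_p\to\F$ is that of its interpolating polynomial of
degree less than $p$. We use repeatedly that the sum over $\F_p$ of a polynomial in $y$ of degree at
most $p-1$ is minus its coefficient of $y^{p-1}$. If the coefficients of $P\in\Q(\mu)[Z]$ have
nonnegative values, then $\ord P$ denotes the multiplicity of $1$ as a root of the reduction of $P$
in $\F[Z]$. It is $\infty$ if this reduction is zero. The next lemma is well known; compare
\cite[Section~2.3]{LSZ}.

\begin{lemma}\label{lem:ord}
Let $P=\sum_{y=0}^{p-1}a_yZ^y$ with all $\nu(a_y)\ge0$, and let $\gamma(y)$ be the residue of $a_y$.
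If exactly $k\ge1$ of the $a_y$ are units, then $\ord P=p-1-\deg\gamma\le k-1$.
\end{lemma}

\begin{proof}
The coefficient of $(Z-1)^l$ in the reduction of $P$ is $\sum_y\gamma(y)\binom yl$. It is zero for
$l<p-1-\deg\gamma$ and nonzero for $l=p-1-\deg\gamma$. As $\gamma$ has $p-k$ zeros,
$\deg\gamma\ge p-k$.
\end{proof}

The following is a form of the power sum argument for the R\'edei--Megyesi theorem on directions; see
\cite{Red,LS}.

\begin{lemma}\label{lem:redei}
Let $p$ be odd, let $\psi\colon\F_p\to\F_p$ have degree at least $2$, and put
$S_i=\sum_y\zeta_p^{\psi(y)+iy}$. There is an integer $d\le(p-1)/2$ such that $\nu(S_i)\ge d/(p-1)$
for all $i\in\F_p$, with equality for at least $(p+1)/2$ values of $i$.
\end{lemma}

\begin{proof}
Let $M_k(T)=\sum_y(\psi(y)+Ty)^k\in\F_p[T]$. Put $\delta=\deg\psi$,
$a=\lfloor(p-1)/\delta\rfloor\ge1$ and $k=p-1-a(\delta-1)$. The coefficient of $T^{k-a}$ in $M_k$ is
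$\binom ka\sum_y\psi(y)^ay^{p-1-a\delta}$, which is nonzero. Moreover,
\[
2a(\delta-1)=(a+1)\delta-2+(a-1)(\delta-2)\ge p-2 .
\]
The left side is even, so it is at least $p-1$, and $k\le(p-1)/2$. Thus the least $d$ with $M_d\ne0$
satisfies $d\le(p-1)/2<p-1$.

Represent $\psi(y)+iy$ by nonnegative integers. Then $S_i=\sum_l\beta_l(\zeta_p-1)^l$ with
$\beta_l=\sum_y\binom{\psi(y)+iy}l$. Modulo $p$ we have $\beta_l\equiv0$ for $l<d$ and
$d!\,\beta_d\equiv M_d(i)$. So $\nu(S_i)\ge d/(p-1)$, with equality unless $i$ is one of the at most
$d$ roots of $M_d$.
\end{proof}

\subsection{Gauss valuations}

For a real number $s>0$ and $P=\sum_lc_l(Z-1)^l\in\Q(\mu)[Z]$ put
\[
\nu_s(P)=\min_l\bigl(\nu(c_l)+ls\bigr),\qquad V(P)=\nu_{1/p}(P).
\]
By Gauss' lemma, $\nu_s$ extends to a valuation of $\Q(\mu)(Z)$. We have $\nu_s(Z)=0$, so
$\nu_s\ge0$ on $\Z[\mu][Z,Z^{-1}]$. From $\nu_s(Z^{-1}-1)=s$ we get
$\nu_s(P(Z^{-1}))\ge\nu_s(P)$, and equality holds by symmetry. Since
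$\nu\bigl(\binom{p^r}l\bigr)=r-\nu(l)$ for $1\le l\le p^r$,
\begin{equation}\label{eq:gauss}
\nu_s(Z^{p^r}-1)=\min_{0\le i\le r}\,(r-i+p^is).
\end{equation}
Note also that $V(P)\le\nu(P(1))$, and that $V(P)\le(\ord P)/p$ whenever $\ord P$ is defined.

\begin{lemma}\label{lem:gauss}
Let $M=p^r$ with $r\ge0$, let $0<s\le1/M$, and write
$P=\sum_{t=0}^{M-1}Z^tP_t(Z^M)\in\Q(\mu)[Z]$.
\begin{itemize}
\item[(a)] The remainder $R$ of $P$ modulo $Z^M-1$ satisfies $\nu_s(R)\ge\nu_s(P)$.
\item[(b)] We have $\nu_{Ms}(P_t)\ge\nu_s(P)-(M-1)s$ for all $t$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:gauss}, $\nu_s(Z^M-1)=Ms$. The polynomials $B_{k,l}=(Z-1)^k(Z^M-1)^l$ with $0\le k<M$
and $l\ge0$ are monic of the distinct degrees $k+Ml$, and $\nu_s(B_{k,l})=(k+Ml)s$. Write
$P=\sum c_{k,l}B_{k,l}$. We claim that
\begin{equation}\label{eq:orth}
\nu_s(P)=\min_{k,l}\bigl(\nu(c_{k,l})+(k+Ml)s\bigr).
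\end{equation}
The inequality $\ge$ is clear. Among the pairs attaining the minimum, take $(k,l)$ with $k+Ml$
largest. Every other term contributes an element of value greater than $\nu(c_{k,l})$ to the
coefficient of $(Z-1)^{k+Ml}$ in $P$. So this coefficient has value $\nu(c_{k,l})$, which proves
\eqref{eq:orth}.

Now (a) follows from $R=\sum_kc_{k,0}B_{k,0}$. For (b), put $Q_k=\sum_lc_{k,l}(Z-1)^l$. Then
$\nu_{Ms}(Q_k)\ge\nu_s(P)-ks$ by \eqref{eq:orth}. Since $P=\sum_k(Z-1)^kQ_k(Z^M)$, each $P_t$ is an
integer combination of $Q_0,\dots,Q_{M-1}$.
\end{proof}

\section{The local inequality}\label{sec:local}

In this section $p$ is any prime.

\begin{theorem}\label{thm:local}
Let $X\in\Z[\mu][G]$ satisfy $XX^{(-1)}=c$ with $c\in\Z[\mu]$. Let $1\le j\le n$ and $j\le\nu(c)$.
Then
\[
V(X_{t,j})+V(\ov{X_{t,j}})>j-\frac2p\qquad\text{for all }t .
\]
\end{theorem}

\begin{proof}
Multiplying $X$ by $g^{-t}$, we may assume $t=0$. Let $X=\sum_xa_xg^x$ and
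$P=\sum_{x=0}^{p^n-1}a_xZ^x$. Then
\[
P(Z)\,\ov P(Z^{-1})=c+(Z^{p^n}-1)Q\qquad\text{with }Q\in\Z[\mu][Z,Z^{-1}] .
\]
Put $M=p^{n-j}$ and $s=1/(pM)$. With $e=i-(n-j)$, the numbers in \eqref{eq:gauss} for $r=n$ are
$j-e+p^{e-1}$, and $p^{e-1}\ge e$ for every integer $e$. Thus $\nu_s(Z^{p^n}-1)\ge j$, and so
$\nu_s(P)+\nu_s(\ov P)\ge j$. In the notation of Lemma~\ref{lem:gauss} we have $P_0=X_{0,j}$. Apply
part (b) of that lemma to $P$ and $\ov P$, noting that $Ms=1/p$ and $(M-1)s<1/p$.
\end{proof}

For $D\in\BH(\Z_{p^2},h)$, the second assertion of the next corollary is the local-ring theorem
\cite[Theorem~3.1]{LSZ}, and its proof ends in the same way.

\begin{corollary}\label{cor:column}
Let $X\in\Z[\mu][G]$ satisfy $XX^{(-1)}=c$ with $\nu(c)\ge1$. Suppose that each coefficient $a$ of
$X$ lies in $\mu$ or satisfies $\nu(a)>0$ and $\nu(\ov a)>0$. If a column has exactly $k\ge1$
coefficients in $\mu$, then $k>p/2$. If $k=p$, then the quotient of any two of them lies in
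$\mu_{p^\infty}$.
\end{corollary}

\begin{proof}
Let $P$ be the column. Theorem~\ref{thm:local} with $j=1$ gives $\ord P+\ord\ov P\ge p-1$. So
$2(k-1)\ge p-1$ by Lemma~\ref{lem:ord}. Let $k=p$. The residues of the coefficients of $P$ and
$\ov P$ form functions $\gamma$ and $\gamma^{-1}$, and Lemma~\ref{lem:ord} gives
$\deg\gamma+\deg\gamma^{-1}\le p-1$. The product of the two interpolating polynomials has degree
less than $p$ and equals $1$ on $\F_p$, so it is the constant $1$. Thus $\gamma$ is constant, and
(V1) applies.
\end{proof}

The inductive step for odd $p$ rests on the following theorem. It is proved in the next two sections.

\begin{theorem}\label{thm:linear}
Let $p$ be odd, and let $X=\sum_xa_xg^x\in\C[G]$ satisfy $XX^{(-1)}=p^b$ for an integer $b\ge2$.
Suppose that every column of $X$ is zero or has all its coefficients in $\mu$. Then for each $t$
there is an $l\in\Z_p$ with $a_{t+qy}=a_t\zeta_p^{ly}$ for all $y$.
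\end{theorem}

Under these hypotheses $X$ has exactly $p^b$ nonzero coefficients, so $n\ge b\ge2$.

\section{\texorpdfstring{The case $p\ge5$}{The case p>=5}}\label{sec:five}

We first show that unit coefficients occur in groups of at least three.

\begin{lemma}\label{lem:three}
Let $p\ge5$, and let $Y\in\Z[\mu][G]$ satisfy $YY^{(-1)}=c$ with $\nu(c)\ge1$. Let
$P=\sum_{y=0}^{p-1}\omega_y\alpha_yZ^y$ be a column of $Y$, where $\omega_y\in\mu$ and
$\alpha_y\in\Z[\zeta_p]$. If $\alpha_0$ is a unit, then there are at least two $y\ne0$ such that
$\alpha_y$ is a unit and $\omega_y$ is in the class of $\omega_0$.
\end{lemma}

\begin{proof}
By (V3), the claim is the same for $P$ and for $\ov P$. By Theorem~\ref{thm:local} we may therefore
assume $V(P)>1/2-1/p$. Group the terms of $P$ by the class of $\omega_y$. This gives
$P=\sum_i\theta_iP_i$ with $P_i\in K[Z]$ and with $\theta_i\in\mu_{p^\infty}$ in distinct classes.
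Let $l=\min_i\ord P_i$, which is finite, and let $r$ be the number of $i$ attaining this minimum. By
Lemma~\ref{lem:ord}, each $P_i$ with a unit coefficient has at least $l+1$ unit coefficients. So
$r\le p/(l+1)$, and it suffices to prove $l\ge2$.

The coefficient of $(Z-1)^l$ in $P$ is $\sum_i\theta_i\beta_i$, where $r$ of the $\beta_i\in K$ are
units and the others have value at least $1/(p-1)$. By Lemma~\ref{lem:classes}, it has value at most
$(r-1)/(p(p-1))$. Hence
\[
\frac12-\frac1p<\frac lp+\frac{r-1}{p(p-1)},\qquad\text{that is,}\qquad
\frac{(p-1)(p-2)}2<l(p-1)+r-1 .
\]
The right side of the last inequality is at most $p-1$ if $l=0$, and at most $(3p-5)/2$ if $l=1$.
Both are impossible for $p\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear} for $p\ge5$]
\emph{Step 1.} We show that every nonzero column has the form
\begin{equation}\label{eq:psi}
X_{t,1}=a_t\sum_{y=0}^{p-1}\zeta_p^{\psi_t(y)}Z^y\qquad\text{with }\psi_t\colon\F_p\to\F_p .
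\end{equation}
By Corollary~\ref{cor:column}, $P=X_{t,1}$ equals $a_t\sum_y\theta_yZ^y$ with
$\theta_y\in\mu_{p^\infty}$ and $\theta_0=1$. So $V(P)=V(\ov P)$ by (V3), and
Theorem~\ref{thm:local} gives $\nu(P(1))>1/2-1/p>1/p$. Suppose that the $\theta_y$ meet more than one
class. The $\theta_y$ in any one class then add up to a root of unity times a nonempty sum of fewer
than $p$ elements of $\mu_p$, and such a sum is a unit of $K$. Lemma~\ref{lem:classes} gives
$\nu(P(1))\le1/p$, a contradiction. This proves \eqref{eq:psi}.

\emph{Step 2.} Suppose that some $\psi_t$ has degree at least $2$. Among these $\psi_t$ choose one
for which the number $d$ of Lemma~\ref{lem:redei} is smallest. After a shift we may assume that it is
$\psi_0$. If $\deg\psi_t\le1$, then $X_{t,1}(\zeta_p^i)\in p\mu\cup\{0\}$ for all $i$. So
\eqref{eq:slice} shows that
\[
Y_i=\frac{X^{[i]}}{(1-\zeta_p)^d}=\sum_{t=0}^{q-1}a_t\zeta_{p^n}^{it}\,\alpha_{t,i}\,g_1^t
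\qquad\text{with }\alpha_{t,i}\in\Z[\zeta_p],
\]
where we put $\alpha_{t,i}=0$ if $a_t=0$. The product $Y_iY_i^{(-1)}=p^b/|1-\zeta_p|^{2d}$ is a
scalar of value $b-2d/(p-1)\ge1$. The set $I$ of those $i\in\{0,\dots,p-1\}$ for which
$\alpha_{0,i}$ is a unit has at least $(p+1)/2$ elements.

\emph{Step 3.} The column of $Y_i$ at $0$ involves the indices $t=zq/p$ with $0\le z\le p-1$, for
which $\zeta_{p^n}^{it}=\zeta_{p^2}^{iz}$. By Lemma~\ref{lem:three}, for each $i\in I$ there are at
least two $z\in\{1,\dots,p-1\}$ with
\[
a_{zq/p}\,\zeta_{p^2}^{iz}\in a_0\,\mu_p\mu' .
\]
A given $z$ satisfies this for at most one $i\in I$, because
$\zeta_{p^2}^{(i-i')z}\notin\mu_p\mu'$ when $p\nmid(i-i')z$. Hence $p+1\le2|I|\le p-1$, which is
absurd. So all $\psi_t$ have degree at most $1$.
\end{proof}

\section{The prime 3}\label{sec:three}

Let $p=3$. We need an analogue of \eqref{eq:psi} for a class of elements that also contains
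normalized slices. In Lemma~\ref{lem:types} and Proposition~\ref{prop:regular}, we assume that
$n\ge2$, that $X\in\C[G]$ has all its coefficients in $\mu\cup\sqrt{-3}\,\mu\cup\{0\}$, and that
$XX^{(-1)}=3^b$ with $b\ge2$. Put $\lambda=\zeta_9-1$, so that $\nu(\lambda)=1/6$.

Call a column $P$ \emph{regular} if those of its coefficients that are roots of unity lie in one
coset of $\mu_6$, and both $P(1)$ and $\ov{P(1)}$ have value at least $1/2$. Call it
\emph{exceptional} if
\[
P=\omega\,(1+\zeta_9^eZ+\zeta_9^{e'}Z^2)\qquad\text{with }\omega\in\mu
\text{ and }\{e,e'\}\equiv\{1,2\}\pmod3 .
\]

\begin{lemma}\label{lem:types}
Every column $P$ of $X$ is regular or exceptional. In the exceptional case,
\begin{equation}\label{eq:exc}
P(1)\equiv\omega\lambda^2\quad\text{and}\quad\ov{P(1)}\equiv\ov\omega\lambda^2\pmod{\lambda^3}.
\end{equation}
\end{lemma}

\begin{proof}
Theorem~\ref{thm:local} gives
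\begin{equation}\label{eq:third}
\nu(P(1))+\nu(\ov{P(1)})>1/3 .
\end{equation}
By Corollary~\ref{cor:column}, the number $k$ of coefficients of $P$ in $\mu$ is $0$, $2$ or $3$. If
$k=0$, then $P$ is regular. If $k=2$, write these coefficients as $a$ and $-a\theta$. For
$\theta\notin\mu_3$ we would have $\nu(1-\theta)=\nu(1-\ov\theta)\le1/6$ by (V1), contrary to
\eqref{eq:third}. So $\theta\in\mu_3$, and $P$ is regular.

Let $k=3$. By Corollary~\ref{cor:column}, $P=\omega(1+\theta Z+\theta'Z^2)$ with
$\theta,\theta'\in\mu_{3^\infty}$. So $\nu(P(1))>1/6$ by (V3) and \eqref{eq:third}. If
$\theta,\theta'\in\mu_3$, then $P$ is regular. Otherwise $\theta=\zeta^e$ and $\theta'=\zeta^{e'}$,
where $\zeta=\zeta_{3^r}$ with $r\ge2$, and $e,e'\ge0$ are not both divisible by $3$. Then
\[
1+\theta+\theta'\equiv(e+e')(\zeta-1)+\left(\binom e2+\binom{e'}2\right)(\zeta-1)^2
\pmod{(\zeta-1)^3}.
\]
As $\nu(\zeta-1)\le1/6$, we must have $3\mid e+e'$, so $\{e,e'\}\equiv\{1,2\}\pmod3$. The right side
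is then congruent to $(\zeta-1)^2$, which has value $3^{1-r}$. This forces $r=2$. So $P$ is
exceptional, and the first congruence in \eqref{eq:exc} holds. The second follows by the same
computation for $\ov P$.
\end{proof}

\begin{proposition}\label{prop:regular}
Every column of $X$ is regular.
\end{proposition}

\begin{proof}
Suppose not. After a shift, the column at $0$ is exceptional. Write
\[
Q=X_{0,2}=\sum_{x=0}^8f_xZ^x=\sum_{z=0}^2Z^zP_z(Z^3),
\]
where $P_z$ is the column at $zq/3$. Twisting $X$ replaces $Q$ by $Q(\zeta_9^iZ)$, whose remainder
modulo $Z^3-1$ is $R_i=\sum_z\zeta_9^{iz}P_z(\zeta_3^i)Z^z$. Theorem~\ref{thm:local} with $j=2$ and
Lemma~\ref{lem:gauss}(a) yield
\begin{equation}\label{eq:fourthirds}
V(R_i)+V(\ov{R_i})>4/3\qquad\text{for all }i .
\end{equation}

\emph{Step 1.} If $P_z$ is exceptional, let $\omega_z$ be its constant term. By \eqref{eq:exc}, the
coefficients of $Z^z$ in $R_0/\lambda^2$ and $\ov{R_0}/\lambda^2$ then have the residues of
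$\omega_z$ and $\omega_z^{-1}$. If $P_z$ is regular, both residues are $0$. From
\eqref{eq:fourthirds} we get $\ord(R_0/\lambda^2)+\ord(\ov{R_0}/\lambda^2)>2$. So one of the two
reductions is a nonzero multiple of $(Z-1)^2=1+Z+Z^2$. Hence all three $P_z$ are exceptional, and
$\omega_0,\omega_1,\omega_2$ have the same residue. Dividing $X$ by $\omega_0$, we may assume that
all $f_x$ lie in $\mu_{3^\infty}$.

\emph{Step 2.} Now $V(R_i)=V(\ov{R_i})>2/3$ by (V3), so $Q(\zeta_9^i)=R_i(1)$ has value greater than
$2/3$ for all $i$. The same is then true of
\[
\Delta=Q(\zeta_9^2)-2Q(\zeta_9)+Q(1)=\sum_{x=0}^8f_x(\zeta_9^x-1)^2 .
\]
For $x=z+3y$ we have $\zeta_9^x-1=(\zeta_9^z-1)+\zeta_9^z(\zeta_3^y-1)$, and
$\zeta_3^y-1\equiv0\pmod{\lambda^3}$. Therefore
\[
\Delta\equiv\sum_{z=0}^2(\zeta_9^z-1)^2P_z(1)
+2\sum_{z=0}^2\zeta_9^z(\zeta_9^z-1)\sum_{y=0}^2f_{z+3y}(\zeta_3^y-1)\pmod{\lambda^6}.
\]
Since $f_{z+3y}\equiv\omega_z\pmod\lambda$, the sum over $y$ is congruent to $-3\omega_z\equiv0$
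modulo $\lambda^4$. Using \eqref{eq:exc} and $\zeta_9^z-1\equiv z\lambda\pmod{\lambda^2}$, we obtain
$\Delta\equiv(\omega_1+4\omega_2)\lambda^4\pmod{\lambda^5}$. The element $\omega_1+4\omega_2$ has
residue $5\ne0$. So $\nu(\Delta)=2/3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear} for $p=3$]
By Proposition~\ref{prop:regular} and Corollary~\ref{cor:column}, every nonzero column has the form
\eqref{eq:psi}. If $\deg\psi_t\le1$, then $X_{t,1}(\zeta_3^i)\in3\mu\cup\{0\}$. If $\deg\psi_t=2$,
then $X_{t,1}(\zeta_3^i)\in a_t\sqrt{-3}\,\mu_6$ for all $i$. Thus $Y_i=X^{[i]}/\sqrt{-3}$ has its
coefficients in $\mu\cup\sqrt{-3}\,\mu\cup\{0\}$ and satisfies $Y_iY_i^{(-1)}=3^{b-1}$. Its
coefficient at $t$ is a root of unity exactly when $a_t\ne0$ and $\deg\psi_t=2$, and it then lies in
$a_t\zeta_{3^n}^{it}\mu_6$.

Suppose that this happens for some $t$, say for $t=0$. By Corollary~\ref{cor:column} applied to
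$Y_0$, it also happens for $t=zq/3$ with some $z\in\{1,2\}$. We claim that, for every $i$, the
coefficients of $Y_i$ at $0$ and $zq/3$ lie in one coset of $\mu_6$. If $b\ge3$, then $n-1\ge2$, and
Proposition~\ref{prop:regular} applies to $Y_i$. If $b=2$, the squared absolute values of the
coefficients of $Y_i$ add up to $3$, and one of them is $1$. So $Y_i$ has exactly three nonzero
coefficients, all in $\mu$. By Corollary~\ref{cor:column} they fill the column at $0$. Hence $Y_i$ is
a circulant Butson matrix of order $3$, and the claim follows from Result~\ref{res:known}(a).

The claim says that $a_{zq/3}\zeta_9^{iz}\in a_0\mu_6$ for all $i$. Comparing $i=0$ and $i=1$ gives
$\zeta_9^z\in\mu_6$, which is false. So all $\psi_t$ have degree at most $1$.
\end{proof}

\section{The prime 2}\label{sec:two}

Let $p=2$, $U=\mu_{2^\infty}$ and $\varpi=1+\zeta_4$, so that $\nu(\varpi)=1/2$. For a function
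$u\colon\Z_{2^r}\to\Q(U)$, with $\Z_{2^r}$ written additively, and for $0\le j\le r$ put
\[
\widehat u(\xi)=2^{-r/2}\sum_xu(x)\zeta_{2^r}^{x\xi},\qquad
T_j(x,\xi)=\varpi^{-j}\sum_{y=0}^{2^j-1}u(x+2^{r-j}y)\,\zeta_{2^j}^{y\xi}.
\]
Then $T_j(x,\xi)$ depends on $\xi$ only modulo $2^j$, we have $|T_r(x,\xi)|=|\widehat u(\xi)|$, and
\begin{equation}\label{eq:rec}
\varpi\,T_{j+1}(x,\xi)=T_j(x,\xi)+\zeta_{2^{j+1}}^\xi\,T_j(x+2^{r-j-1},\xi)\qquad(j<r).
\end{equation}
In this section an element is called \emph{integral} if its value is nonnegative.

\begin{lemma}\label{lem:integral}
If all values of $u$ and $\widehat u$ are integral, then so are all $T_j(x,\xi)$.
\end{lemma}

\begin{proof}
Multiplying $u$ by a character only shifts $\widehat u$, so we may assume $\xi=0$. Let $r\ge1$. For
every $z$,
\[
\sum_xu(z+x)u(z-x)=\sum_\eta\widehat u(\eta)^2\zeta_{2^r}^{-2z\eta}.
\]
Pairing $x$ with $-x$ shows that the left side is congruent to $(u(z)+u(z+2^{r-1}))^2$ modulo $2$.
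The right side is congruent to
$\bigl(\sum_\eta\widehat u(\eta)\zeta_{2^r}^{-z\eta}\bigr)^2=2^ru(z)^2\equiv0$. So the function
$v(z)=(u(z)+u(z+2^{r-1}))/\sqrt2$ on $\Z_{2^{r-1}}$ is integral. Its transform
$\widehat v(\eta)=\widehat u(2\eta)$ is integral as well. Repeating this step $j$ times shows that
$2^{-j/2}\sum_yu(x+2^{r-j}y)$ is integral.
\end{proof}

\begin{proposition}\label{prop:two}
Let $r\ge2$. Consider a family of functions $u\colon\Z_{2^r}\to U\cup\{0\}$ whose supports partition
$\Z_{2^r}$ and whose transforms $\widehat u$ take values in $U\cup\{0\}$. Then every $u$ in the
family satisfies $u(x+2^{r-1})=\pm u(x)$ for all $x$.
\end{proposition}

\begin{proof}
Fix $u$ in the family, and let $H_j$ be the subgroup of order $2^j$. We use three observations. The
first comes from Lemma~\ref{lem:integral}, and the other two from (V1).
\begin{itemize}
\item[(A)] If one of the two terms on the right of \eqref{eq:rec} has value less than $1/2$, then the
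other has the same value.
\item[(B)] For $\theta\in U$, the number $(1+\theta)/\varpi$ is integral only if $\theta\in\mu_4$. It
lies in $\mu_4$ for $\theta=\pm\zeta_4$, lies in $\varpi\mu_4$ for $\theta=1$, and is $0$ for
$\theta=-1$.
\item[(C)] A sum of $k$ elements of $U$ is a unit if and only if $k$ is odd.
\end{itemize}

\emph{Step 1.} The cosets of $H_1$ will be called \emph{pairs}. By (A) and (B) with $j=0$, the
support of $u$ is a union of pairs, and $\rho=u(x+2^{r-1})/u(x)\in\mu_4$ on the support. If
$\rho=\pm\zeta_4$, call the pair of $x$ \emph{skew}. In this case $T_1(x,\xi)\in u(x)\mu_4$ and
$T_1(x,\xi+1)=\pm\zeta_4T_1(x,\xi)$. If $\rho=(-1)^e$ with $e\in\{0,1\}$, say that the pair has
\emph{parity} $e$. In this case $T_1(x,\xi)\in\varpi u(x)\mu_4$ for $\xi\equiv e\pmod2$, and
$T_1(x,\xi)=0$ otherwise. We assume that the pair of $x$ is skew and derive a contradiction.

\emph{Step 2.} Let $x'=x+2^{r-2}$. By (A), $T_1(x',\xi)$ is a unit, so the pair of $x'$ is skew. We
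have
\[
T_2(x,\xi)=T_1(x,\xi)\,\frac{1+\theta(\xi)}\varpi\qquad\text{with}\qquad
\theta(\xi)=\zeta_4^\xi\,\frac{T_1(x',\xi)}{T_1(x,\xi)} .
\]
Here $\theta(\xi)\in\mu_4$ by (B), and $\theta(\xi+1)=\pm\zeta_4\theta(\xi)$,
$\theta(\xi+2)=-\theta(\xi)$. So there is an $\epsilon\in\{0,1\}$ with the following properties.
\begin{itemize}
\item[(i)] If $\xi\equiv\epsilon\pmod2$, then $T_2(x,\xi)\in u(x)\mu_4$ and
$T_2(x,\xi+2)=\pm\zeta_4T_2(x,\xi)$.
\item[(ii)] If $\xi\not\equiv\epsilon\pmod2$, then one of $T_2(x,\xi)$, $T_2(x,\xi+2)$ is $0$ and the
other lies in $\varpi u(x)\mu_4$.
\end{itemize}
As $|T_r|\le1$, property (ii) implies $r\ge3$.

\emph{Step 3.} Now let $x'=x+2^{r-3}$. By (A), $T_2(x',\xi)$ is a unit exactly for
$\xi\equiv\epsilon\pmod2$. Suppose that $x'+H_2$ contains no skew pair, and let $n_e$ be the number
of its pairs of parity $e$. For $\xi\equiv e\pmod2$, the number $T_2(x',\xi)$ is a sum of $n_e$
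elements of $U$. By (C), $n_0+n_1$ is odd, so exactly one of the two pairs of $x'+H_2$ lies in the
support of $u$. The other pair, say that of $x''$, lies in the support of another member of the
family, and this support meets $x+H_3$ in no further point. For that member we get
$T_1(x'',\xi)=\varpi^2T_3(x'',\xi)$, which has value at least $1$ for all $\xi$. This contradicts
Step~1.

So $x'+H_2$ contains a skew pair. By Step~2, all pairs in $x+H_3$ are skew, and (i) and (ii) hold for
$x'$ with the same $\epsilon$. For $\xi\equiv\epsilon\pmod2$ put
$\theta(\xi)=\zeta_8^\xi T_2(x',\xi)/T_2(x,\xi)$. As before $\theta(\xi)\in\mu_4$, which gives
$u(x')\in\zeta_8^\epsilon u(x)\mu_4$. Moreover, $\theta(\xi+2)=\pm\zeta_4\theta(\xi)$ and
$\theta(\xi+4)=-\theta(\xi)$. So $\theta$ takes the value $1$, where $|T_3(x,\xi)|=\sqrt2$; hence
$r\ge4$. We also obtain:
\begin{itemize}
\item[(iii)] If $\xi\equiv\epsilon\pmod2$, then exactly one of $T_3(x,\xi)$, $T_3(x,\xi+2)$ is a
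unit.
\end{itemize}
For $\xi\not\equiv\epsilon\pmod2$, equation \eqref{eq:rec} and (ii) express $T_3(x,\xi)$ as the sum
of an element of $u(x)\mu_4\cup\{0\}$ and an element of $\zeta_8u(x)\mu_4\cup\{0\}$. Each summand is
nonzero for exactly one of $\xi$ and $\xi+2$. Therefore:
\begin{itemize}
\item[(iv)] If $\xi\not\equiv\epsilon\pmod2$, then either $T_3(x,\xi)$ and $T_3(x,\xi+2)$ are both
units, or one is $0$ and the other has value $1/4$.
\end{itemize}
In all cases $T_3(x,\xi)\in u(x)\Z[\zeta_8]$.

\emph{Step 4.} Finally let $x'=x+2^{r-4}$. By (iii), (iv) and (A), there are both even and odd $\xi$
with
\begin{equation}\label{eq:small}
\nu(T_3(x,\xi))=\nu(T_3(x',\xi))\le1/4 .
\end{equation}
Suppose first that $x'+H_3$ contains a skew pair. By Step~3 all its pairs are skew, and
$T_3(x',\xi)\in u(x')\Z[\zeta_8]$. Choose $\xi$ satisfying \eqref{eq:small} and of such a parity that
$\kappa=\zeta_{16}^\xi u(x')/u(x)\notin\mu_8$. Then
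\[
\varpi\,T_4(x,\xi)/u(x)=\alpha+\kappa\beta=(\alpha+\beta)+(\kappa-1)\beta
\]
with $\alpha,\beta\in\Z[\zeta_8]$ and $\nu(\beta)\le1/4$. As $0<\nu(\kappa-1)\le1/8$, the value of
$(\kappa-1)\beta$ is at most $3/8$ and is not in $\frac14\Z$. By (V2) it differs from
$\nu(\alpha+\beta)$. So $\nu(\varpi T_4(x,\xi))\le3/8$, contrary to Lemma~\ref{lem:integral}.

Hence $x'+H_3$ contains no skew pair. Let $J_e$ be the set of $z\in\{0,1,2,3\}$ for which the pair of
$x'+2^{r-3}z$ has parity $e$. For $\xi\equiv e\pmod2$,
\[
\varpi\,T_3(x',\xi)=-\zeta_4\sum_{z\in J_e}u(x'+2^{r-3}z)\,\zeta_8^{z\xi}.
\]
So $J_e$ is nonempty by \eqref{eq:small} and has even size by (C). Thus $J_0$ and $J_1$ are
complementary sets of size $2$. Write $J_e=\{z_e,z_e+\delta_e\}$; then
$\delta_0\equiv\delta_1\pmod2$. Up to a factor in $U$, we have $T_3(x',\xi)=(1+\theta(\xi))/\varpi$,
where $\theta(\xi)\in\mu_4$ and $\theta(\xi+2)=\zeta_4^{\delta_e}\theta(\xi)$. By (B), exactly one of
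$T_3(x',\xi)$, $T_3(x',\xi+2)$ is a unit if and only if $\delta_e$ is odd. But $T_3(x',\xi)$ is a
unit if and only if $T_3(x,\xi)$ is, by (A). So $\delta_\epsilon$ is odd by (iii), and
$\delta_{1-\epsilon}$ is even by (iv). This is a contradiction.
\end{proof}

\begin{remark}
Two things prevent us from allowing roots of unity of odd order for $p=2$. The normalized Fourier
transform of $D$ is then not known to be integral, and (C) fails, as $1+\zeta_3$ is a unit.
\end{remark}

\section{Proof of the Main Theorem}\label{sec:proof}

Let $m=\lfloor n/2\rfloor$. We begin with the known fact that \eqref{eq:family} defines Butson
matrices.

\begin{lemma}\label{lem:converse}
If $D$ is given by \eqref{eq:family}, then $\chi(D)\in p^{n/2}\mu$ for every character $\chi$.
Moreover, $D$ determines the $\omega_t$, the $\eps_t$ and $\pi$.
\end{lemma}

\begin{proof}
Put $r=n-2m\in\{0,1\}$, and note that each $\eps_t$ has period $p^r$ and $\eps_t(0)=1$. If
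$\chi(g)=\zeta_{p^n}^{-\xi}$, then
\[
\chi(D)=\sum_t\omega_t\zeta_{p^n}^{-\xi t}\sum_{y=0}^{p^{n-m}-1}\eps_t(y)\,
\zeta_{p^{n-m}}^{(\pi(t)-\xi)y}.
\]
Replacing $y$ by $y+p^r$ shows that the inner sum vanishes unless $\pi(t)-\xi=p^ml$ for an integer
$l$. This happens for exactly one $t$, and the inner sum is then
$p^m\sum_{y=0}^{p^r-1}\eps_t(y)\zeta_{p^r}^{ly}$. The last sum is $1$ if $r=0$. If $r=1$, it is
$1\pm\zeta_4$ or a quadratic Gauss sum times a root of unity, so it lies in $\sqrt p\,\mu$.

The coefficients of $g^t$ and $g^{t+p^{n-m}}$ in $D$ are $\omega_t$ and
$\omega_t\zeta_{p^m}^{\pi(t)}$. They determine $\omega_t$ and $\pi(t)$, and the remaining
coefficients then determine $\eps_t$.
\end{proof}

Let $D=\sum_xf(x)g^x\in\BH(\Z_{p^n},h)$ and $0\le k\le m$. Call $D$, or $f$, \emph{$k$-linear} if for
every $x$ there is a $\pi(x)\in\{0,\dots,p^k-1\}$ with
\[
f(x+p^{n-k}y)=f(x)\,\zeta_{p^k}^{\pi(x)y}\qquad\text{for all }y\in\Z .
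\]
In that case, for $0\le i<p^k$, define
\[
f_i(x)=\begin{cases}f(x)\zeta_{p^n}^{-ix}&\text{if }\pi(x)=i,\\0&\text{otherwise}.\end{cases}
\]
The $f_i$ have period $p^{n-k}$. We regard each $f_i$ as the coefficient function of an element
$D_i\in\Z[\mu][\Z_{p^{n-k}}]$. The supports of the $D_i$ partition $\Z_{p^{n-k}}$.

\begin{lemma}\label{lem:pieces}
Let $D$ be $k$-linear. Then $D_iD_i^{(-1)}=p^{n-2k}$ for all $i$. If $2k<n$, then every column of
$D_i$ is zero or has all its coefficients in $\mu$.
\end{lemma}

\begin{proof}
Summing over the cosets of the subgroup of order $p^k$ gives, for every integer $\xi$,
\begin{equation}\label{eq:pieces}
\sum_{x=0}^{p^n-1}f(x)\,\zeta_{p^n}^{(p^k\xi-i)x}
=p^k\sum_{t=0}^{p^{n-k}-1}f_i(t)\,\zeta_{p^{n-k}}^{t\xi}.
\end{equation}
So all character values of $D_i$ have absolute value $p^{n/2-k}$, which is the first claim. Let
$2k<n$. By Corollary~\ref{cor:column}, a support that meets a coset of order $p$ contains more than
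half of it. As the supports form a partition, each such coset lies in a single support.
\end{proof}

\begin{proposition}\label{prop:linear}
If $p$ is odd or $h$ is a power of $2$, then every $D\in\BH(\Z_{p^n},h)$ is $m$-linear.
\end{proposition}

\begin{proof}
By Result~\ref{res:known}(c), or by the hypothesis \eqref{eq:exist} in our application, we may assume
$p\mid h$. Every $D$ is $0$-linear. Let $k<m$, so that $r=n-2k\ge2$, and assume that all $D$ under
consideration are $k$-linear, for all admissible $h$. It suffices to show that, for each $t$ and for
$i=\pi(t)$, there is an integer $l$ with
\begin{equation}\label{eq:step}
f_i(t+p^{n-k-1}y)=f_i(t)\,\zeta_p^{ly}\qquad\text{for all }y\in\Z .
\end{equation}
Indeed, \eqref{eq:step} gives $f(t+p^{n-k-1}y)=f(t)\zeta_{p^{k+1}}^{(i+p^kl)y}$, so that $D$ is
$(k+1)$-linear. For odd $p$, \eqref{eq:step} follows from Lemma~\ref{lem:pieces} and
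Theorem~\ref{thm:linear} applied to $D_i$.

Let $p=2$, and let $h$ be a power of $2$. The numbers $\widehat f(\xi)$ lie in $\Q(U)$, are integral
away from $2$, and satisfy $\widehat f(\xi)\ov{\widehat f(\xi)}=1$. By (V3) they are algebraic
integers, and all their conjugates have absolute value $1$. So they lie in $U$ by Kronecker's
theorem. The transform of $\widehat f$ is $x\mapsto f(-x)$. Hence $\widehat f$ defines an element of
$\BH(\Z_{2^n},h')$ for some power $h'$ of $2$, and it is $k$-linear by assumption.

Fix an integer $e$, and put $u_i(z)=f_i(e+2^kz)$ for $z\in\Z_{2^r}$. The supports of the $u_i$
partition $\Z_{2^r}$. By \eqref{eq:pieces},
$\sum_tf_i(t)\zeta_{2^{n-k}}^{t\xi}=2^{r/2}\widehat f(2^k\xi-i)$. We select the terms with
$t\equiv e\pmod{2^k}$ by inserting the factor $2^{-k}\sum_{a=0}^{2^k-1}\zeta_{2^k}^{a(t-e)}$, and
obtain
\[
\zeta_{2^{n-k}}^{e\xi}\,\widehat{u_i}(\xi)
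=2^{-k}\sum_{a=0}^{2^k-1}\zeta_{2^k}^{-ae}\,\widehat f(2^k\xi-i+2^{n-k}a).
\]
As $\widehat f$ is $k$-linear, the right side is $0$ or $\widehat f(2^k\xi-i)$. So
Proposition~\ref{prop:two} applies to the $u_i$. Since $e$ is arbitrary, it gives
$f_i(t+2^{n-k-1})=\pm f_i(t)$ for all $t$, which is \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D\in\BH(\Z_{p^n},h)$. It is $m$-linear by Proposition~\ref{prop:linear}. We apply
Lemma~\ref{lem:pieces} with $k=m$ to the elements $D_i\in\Z[\mu][\Z_{p^{n-m}}]$, $0\le i<p^m$.

If $n$ is even, then $D_iD_i^{(-1)}=1$, so the support of $D_i$ is a single point of $\Z_{p^m}$. If
$n$ is odd, then $D_iD_i^{(-1)}=p$, so the support of $D_i$ has $p$ elements and is a single coset of
the subgroup of order $p$ of $\Z_{p^{m+1}}$. In both cases it consists of the residues of $t+p^my$,
$y\in\Z$, for a unique $t\in\{0,\dots,p^m-1\}$. Hence $\pi$ restricts to a permutation of
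$\{0,\dots,p^m-1\}$.

Let $i=\pi(t)$. We claim that $f_i(t+p^my)=f_i(t)\eps_t(y)$ for some $\eps_t\in E$. For even $n$ this
is the periodicity of $f_i$. For odd $n$, a shift of $D_i$ is a circulant Butson matrix of order $p$.
The claim then follows from Result~\ref{res:known}(a) if $p$ is odd, and from the equation
$a\ov b+\ov ab=0$ for the two coefficients $a,b$ if $p=2$. Therefore
\[
f(t+p^my)=f(t)\,\eps_t(y)\,\zeta_{p^{n-m}}^{\pi(t)y},
\]
which is \eqref{eq:family} with $\omega_t=f(t)\in\mu_h$.

Conversely, \eqref{eq:exist} ensures that the coefficients in \eqref{eq:family} lie in $\mu_h$. By
Lemma~\ref{lem:converse}, distinct choices of the parameters give distinct elements of
$\BH(\Z_{p^n},h)$. There are $(p^m)!\,(|E|\,h)^{p^m}$ choices, and $|E|$ is $1$ for even $n$ and
$p(p-1)$ for odd $n$.
\end{proof}

Corollary~\ref{cor:main}(a) is the case $h=p^n$ of Theorem~\ref{thm:main}. For part (b), replace $h$
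by $p^nh$ so that \eqref{eq:exist} holds, and apply Theorem~\ref{thm:main} and
Lemma~\ref{lem:converse}, noting that the eigenvalues of the matrix are the numbers $\chi(D)$.

\section*{AI Statement}
The proofs in this paper were found and written by an AI system (Claude). They have not been refereed
or checked by computer.

\end{document}
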